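\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Sharp lower tails for the multi-layer extension of the SHE]{Sharp lower tails for the multi-layer extension of the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lun and Warren showed that the partition function $Z_n$ of $n$ non-intersecting continuum directed polymers is continuous and never vanishes. We determine how close to zero it comes. For every $n$ we find the first three terms of the logarithm of the probability that its minimum over a compact set is small. We also compare the $L^\theta$ norms of $1/Z_n$ and $1/Z_1^n$ for all times and all $\theta\geq1$, up to constants depending on $n$ alone. Finally, we show that every layer $\log(Z_n/Z_{n-1})$ has, to leading order, the lower tail of the KPZ equation, throughout the crossover from exponent $3$ to exponent $5/2$.
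\end{abstract}

\maketitle

\section{Introduction}

The multi-layer extension of the stochastic heat equation (SHE) is due to O'Connell and Warren \cite{OW}. For $n\geq1$, $t>0$ and $x,y\in\R$ it is given by the $L^2$-convergent series
\begin{equation}\label{eq:chaos}
Z_n(t,x,y)=p_t(x-y)^n\bigg(1+\sum_{k=1}^\infty\int_{0<s_1<\dots<s_k<t}\int_{\R^k}R_k(\mb s,\z;t,x,y)\,W^{\otimes k}(\rd\mb s,\rd\z)\bigg).
\end{equation}
Here $W$ is space-time white noise, $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and the $R_k$ are the correlation functions of $n$ non-intersecting Brownian bridges from $(0,x)$ to $(t,y)$. Thus $Z_1$ is the fundamental solution of the SHE, and $Z_n$ is the partition function of $n$ mutually avoiding polymers in a common environment. With $Z_0=1$, the layers are
\[
h_n(t,x,y)=\log\frac{Z_n(t,x,y)}{Z_{n-1}(t,x,y)} .
\]
The first of them is the narrow wedge solution of the KPZ equation.

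The main theorem of Lun and Warren \cite[Theorem 1.1]{LW1} says that $Z_n$ has a version which is continuous and strictly positive on all of $(0,\infty)\times\R^2$. We work with this version. The minimum of $Z_n$ over a compact set is then a positive random variable, but the theorem says nothing about its size. Our main result makes both of its assertions quantitative. Put
\[
d\big((t,x,y),(t',x',y')\big)=\max\big(|t-t'|^{1/4},|x-x'|^{1/2},|y-y'|^{1/2}\big).
\]

\begin{theorem}\label{thm:main}
Let $n\geq1$, let $K\subset(0,\infty)\times\R^2$ be compact and non-empty, and let $T$ be the largest time coordinate of a point of $K$.
\begin{itemize}
\item[(a)] As $r\to\infty$,
\[
\log\PP\Big[\min_KZ_n\leq e^{-nr}\Big]=-\frac{4\sqrt2}{15\pi\sqrt T}\,r^{5/2}+\frac{r^2}{2\pi^2}-\frac{\sqrt2\,n}{\pi\sqrt T}\,r^{3/2}\log r+O(r^{3/2}).
\]
\item[(b)] There is a constant $C=C(n,K)$ such that almost surely, for all sufficiently small $\varepsilon$,
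\[
|\log Z_n(u)-\log Z_n(v)|\leq C\varepsilon\sqrt{\log(1/\varepsilon)}\quad\text{whenever }u,v\in K,\ d(u,v)\leq\varepsilon .
\]
\end{itemize}
\end{theorem}

For $n\geq2$, part (a) appears to be new even at leading order and when $K$ is a point. Its proof rests on a comparison between $n$ polymers and one, which holds at all times. Write $\|X\|_\theta=\E[|X|^\theta]^{1/\theta}$ and
\[
\gamma_{n,t}=t^{-n(n-1)/2}\prod_{i=1}^{n-1}i!,\qquad
A_n(\theta)=\frac{\Gamma(n\theta)}{\Gamma(\theta)}\Bigg(\frac{\Gamma\big(\frac{\theta}{n+1}\big)}{\Gamma\big(\frac{n\theta}{n+1}\big)}\Bigg)^{(n+1)^2}.
\]

\begin{theorem}\label{thm:moments}
Let $n\geq1$, $t>0$ and $x,y\in\R$, and abbreviate $Z_k=Z_k(t,x,y)$.
\begin{itemize}
\item[(a)] For every $\theta>0$,
\[
\E\big[Z_n^{-\theta}\big]\leq\gamma_{n,t}^\theta\,A_n(\theta)\,\E\big[Z_1^{-n\theta}\big]<\infty .
\]
\item[(b)] There is a constant $C_n$, depending only on $n$, such that for every $\theta\geq1$,
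\[
C_n^{-1}\leq(1+\theta^2t)^{n(n-1)/2}\,\frac{\|1/Z_n\|_\theta}{\|1/Z_1^n\|_\theta}\leq C_n .
\]
\end{itemize}
\end{theorem}

The constant in (a) is explicit, so we may let $n$ grow with the depth of the tail. This gives access to the individual layers, and through them to the extension of $Z_n$ to distinct end points,
\begin{equation}\label{eq:Mn}
M_n(t,\x,\y)=\frac{\det[Z_1(t,x_i,y_j)]_{i,j=1}^n}{\Delta(\x)\Delta(\y)},\qquad\Delta(\x)=\prod_{i<j}(x_i-x_j).
\end{equation}
By \cite[Theorems 1.3 and 1.4]{LW1}, $M_n$ extends to a continuous and strictly positive function on $(0,\infty)\times\R^n\times\R^n$. Moreover $M_n(t,x\1,y\1)=c_{n,t}Z_n(t,x,y)$, where $\1=(1,\dots,1)$ and $c_{n,t}=t^{-n(n-1)/2}/\prod_{i<n}i!$. Define
\[
\kappa_t=\frac{4\sqrt2}{15\pi\sqrt t},\qquad I_t(r)=\frac{t^2}{4\pi^6}\,\Phi\Big(\frac{2\pi^2r}t\Big),\qquad\Phi(z)=\frac4{15}(1+z)^{5/2}-\frac4{15}-\frac{2z}3-\frac{z^2}2 .
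\]

\begin{theorem}\label{thm:layers}
Let $n\geq1$ and $t_0>0$.
\begin{itemize}
\item[(a)] Let $X$ be either $h_n(t,0,0)$ or $\frac1n\log Z_n(t,0,0)$. As $r/t^{1/3}\to\infty$, uniformly in $t\geq t_0$,
\[
\log\PP[X+t/24\leq-r]=-(1+o(1))\,I_t(r).
\]
\item[(b)] For $K$ and $T$ as in Theorem \ref{thm:main}, $\log\PP[\min_Kh_n\leq-r]\sim-\kappa_Tr^{5/2}$ as $r\to\infty$.
\item[(c)] For $T\geq t_0$ and $L>0$, as $r\to\infty$,
\[
\log\PP\Big[\min_{[t_0,T]\times[-L,L]^{2n}}M_n\leq e^{-nr}\Big]\sim-\kappa_Tr^{5/2}.
\]
\end{itemize}
\end{theorem}

Part (a) covers the regime $t^{1/3}\ll r\ll t$, where $I_t(r)\sim r^3/6t$, the large deviations at speed $t^2$, and the regime $r\gg t$, where $I_t(r)\sim\kappa_tr^{5/2}$. For $h_n$ and $M_n$ we obtain only the leading term. We do not determine the coefficient of $r^{3/2}$ in Theorem \ref{thm:main}.

Much is known when $n=1$. Strict positivity goes back to Mueller \cite{Mu}, and Moreno Flores \cite{MF} proved a tail bound of the form $e^{-cr^2}$. Corwin and Ghosal \cite{CG1} established the exponent $5/2$ and the constant $\kappa_t$, and Tsai \cite{Ts} proved the large deviation principle. Cafasso and Claeys \cite{CC} and Charlier, Claeys and Ruzza \cite{CCR} found precise asymptotics for the Laplace transform of $Z_1$. The minimum of the solution with flat initial data is studied by Pu \cite{Pu}.

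For $n\geq2$, Nica \cite{Ni} identified the layers at a fixed time with the KPZ line ensemble of Corwin and Hammond \cite{CH}. A second proof that the determinant in \eqref{eq:Mn} does not vanish at distinct points is given in \cite{AJRS}. Wu \cite{Wu} found the spatial modulus of continuity of the layers, and Theorem \ref{thm:main}(b) extends her estimate to space-time. Dauvergne and Syed \cite{DS} proved exponential concentration bounds for each layer, with control in $n$. Gaussian convexity gives the bound $e^{-cr^2}$ for every $Z_n$ (Lemma \ref{lem:gauss} below), and we know of no earlier bound with a better exponent. Our proofs take the results of \cite{LW1}, \cite{CCR}, \cite{Ni} and \cite{Wu} as their main inputs.

The idea behind Theorem \ref{thm:moments} is as follows. Tilt the probability measure by a negative power of $Z_1$, and condition on the centre of mass of the first $n+1$ curves of the line ensemble. The remaining curves can then only push these $n+1$ curves closer together. Their gaps are therefore dominated by those of an isolated system, whose law is a squared Whittaker function. For exactly $n+1$ curves, both of the integrals that we need are given by the Bump--Stade identity. This domination is a relative of the gap monotonicity of Aggarwal and Huang \cite{AH} for non-intersecting bridges, which is mentioned in \cite{DS} as a possible tool for the KPZ line ensemble. The bounds in the other direction use an integrated form of the integration by parts formula of \cite{DS}.

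Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:gaps} we bound the gaps between the curves from both sides, and in Section \ref{sec:moments} we deduce Theorem \ref{thm:moments}. The modulus of continuity is obtained in Section \ref{sec:cty}. Section \ref{sec:pos} completes the proofs of Theorems \ref{thm:main} and \ref{thm:layers}.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C>0$ may change from line to line, and may depend on $n$ unless we say otherwise. The symbol $\mathsf E$ denotes expectation over auxiliary randomness with the noise held fixed. We write $\osc_Jf=\sup_Jf-\inf_Jf$.

\subsection{The Chaos Expansion}

Let $\hat Z_n=Z_n/p_t(x-y)^n$, which has mean one. Let $\hat h_n=\log(\hat Z_n/\hat Z_{n-1})$ and $\hat h_0=0$. White noise is invariant under translations, shears and time reversal. Hence the law of $(\hat Z_k(t,x,y+\cdot))_{k\geq1}$ does not depend on $(x,y)$, and it equals the law of $(\hat Z_k(t,x+\cdot,y))_{k\geq1}$.

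By Brownian scaling, the $k$th integral in \eqref{eq:chaos} has variance $a_{n,k}t^{k/2}$ for some constant $a_{n,k}$. The series $\E\hat Z_n^2=1+\sum_ka_{n,k}t^{k/2}$ converges for all $t$, and $a_{1,k}=\sqrt\pi\,2^{-k}/\Gamma(\frac{k+1}2)$. Therefore
\begin{equation}\label{eq:second}
\log\E\hat Z_n^2\leq C\sqrt t\quad(t\leq1),\qquad\log\E\hat Z_1^2\leq C(t+\sqrt t)\quad(t>0).
\end{equation}

Chen \cite[Theorem 1]{Ch} proved that if $F$ is a convex function of a Gaussian vector, with finite exponential moments, then $\Psi(q)=q^{-1}\log\E e^{qF}$, with $\Psi(0)=\E F$, is convex on $\R$. The following use of this theorem is taken from work on two-dimensional polymers, see \cite{LX} and \cite[Proposition 2.4]{CNZ}.

\begin{lemma}\label{lem:gauss}
For all $\theta>0$ we have $0\leq\log\E\hat Z_n^{-\theta}\leq\frac12\theta(\theta+1)\log\E\hat Z_n^2$.
\end{lemma}

\begin{proof}
The first inequality is Jensen's. Let $(e_j)$ be an orthonormal basis of $L^2([0,t]\times\R)$ made of bounded continuous functions, and put $\xi_j=\int e_j\,\rd W$. If $X^1,\dots,X^n$ are the non-intersecting bridges, then \eqref{eq:chaos} gives
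\[
Y_m:=\E[\hat Z_n\mid\xi_1,\dots,\xi_m]=\mathsf E\exp\sum_{j\leq m}\big(\ell_j\xi_j-\tfrac12\ell_j^2\big),\qquad\ell_j=\sum_{i=1}^n\int_0^te_j(s,X^i_s)\,\rd s .
\]
So $F=\log Y_m$ is convex and Lipschitz in $(\xi_j)$. Since $\Psi(1)=0$, convexity gives $\Psi(-\theta)\geq-(1+\theta)\Psi(2)$, which is the second inequality for $Y_m$. Now let $m\to\infty$, using $\E Y_m^2\leq\E\hat Z_n^2$ and Fatou's lemma.
\end{proof}

\subsection{The KPZ Line Ensemble}

For a given $t>0$ define
\begin{gather*}
H_k(y)=h_k(t,0,y)+\log\big((k-1)!\,t^{1-k}\big)+t/24,\\
S_k=H_1+\dots+H_k,\qquad g_k=H_k-H_{k+1},
\end{gather*}
with $S_0=0$. We call the $g_k$ the gaps, although they may be negative. Note that
\begin{equation}\label{eq:Sn}
e^{S_n(y)}=\gamma_{n,t}\,e^{nt/24}Z_n(t,0,y),\qquad nH_1-S_n=\sum_{k=1}^{n-1}(n-k)g_k .
\end{equation}
By \cite{Ni}, the curves $H_k-t/24$ form the KPZ line ensemble of \cite{CH}; see \cite[Sections 1 and 2]{DS} for this normalisation. They have the following Gibbs property. Given their values off $\{1,\dots,N\}\times(-L,L)$, the curves $H_1,\dots,H_N$ have on $[-L,L]$ the law of independent standard Brownian bridges, reweighted by
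\begin{equation}\label{eq:gibbs}
\exp\bigg(-\sum_{k=1}^N\int_{-L}^Le^{-g_k(y)}\,\rd y\bigg).
\end{equation}

Wu \cite{Wu} proved that $\|\hat h_k(t,0,y)-\hat h_k(t,0,y')\|_q\leq C\sqrt{q|y-y'|}$ for all $q\geq1$, with an absolute constant $C$, together with the resulting modulus of continuity. In particular, for every bounded interval $J$ and all $k$, $t$, $x$ and $q\geq1$,
\begin{equation}\label{eq:wu}
\big\|\osc_J\hat h_k(t,x,\cdot)\big\|_q\leq C\sqrt{q|J|},
\end{equation}
again with an absolute constant. By symmetry the same holds in the other space variable.

\begin{lemma}\label{lem:CM}
Let $\phi:\R\to\R$ be continuous, piecewise linear and compactly supported, and put
\[
\Lambda_k(\phi)=-\int\phi'\,\rd S_k-\frac k2\int(\phi')^2+\int(1-e^{-\phi})\,e^{-g_k}.
\]
Then $\E[f(H_1(0))e^{\Lambda_k(\phi)}]=\E[f(H_1(0)-\phi(0))]$ for all $k\geq1$ and all measurable $f\geq0$.
\end{lemma}

\begin{proof}
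Apply the Gibbs property with $N=k$ on an interval containing $0$ and the support of $\phi$, and translate each of the $k$ bridges by $\phi$. The Cameron--Martin formula produces the first two terms of $\Lambda_k(\phi)$. In \eqref{eq:gibbs} only $g_k$ changes, and this produces the third.
\end{proof}

\subsection{The Extension $M_n$}

Let $\hat M_n=M_n/\E M_n$. One has $\E M_n(t,x\1,\z)=c_{n,t}\prod_ip_t(x-z_i)$ and $\hat M_n(t,x\1,y\1)=\hat Z_n(t,x,y)$. We need the flow property from \cite{OW} and \cite[Theorem 2.1]{LW2}: almost surely
\begin{equation}\label{eq:flow}
M_n(t+\delta,x\1,y\1)=\frac1{n!}\int_{\R^n}M_n(t,x\1,\z)\,M_n'(\delta,\z,y\1)\,\Delta(\z)^2\,\rd\z,
\end{equation}
where a prime indicates that the noise has been shifted by time $t$.

We also need the reconstruction of $M_n$ from the layers. It is found in \cite{OW} for smooth potentials and in \cite[Section 4]{LW2} for white noise. Given $z_1>\dots>z_n$, let $(z^j_i)_{1\leq i\leq j\leq n}$ be uniformly distributed on the Gelfand--Tsetlin polytope $\{z^n_i=z_i,\ z^{j+1}_i\geq z^j_i\geq z^{j+1}_{i+1}\}$. Then
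\[
\hat M_n(t,x\1,\z)=\mathsf E\exp\sum_{k=1}^n\sum_{i=1}^{n-k+1}(\hat h_k-\hat h_{k-1})\big(t,x,z_i^{n-k+1}\big).
\]
Consequently, if an interval $J$ contains $z_1,\dots,z_n$ and $m$, then
\begin{equation}\label{eq:GT}
\big|\log\hat M_n(t,x\1,\z)-\log\hat Z_n(t,x,m)\big|\leq2n\sum_{k=1}^n\osc_J\hat h_k(t,x,\cdot).
\end{equation}
The same holds with the two space variables exchanged. By continuity, both versions hold almost surely for all values of the arguments at once.

\subsection{Whittaker Functions}

For $\z\in\R^N$ let $\alpha(\z)=(z_k-z_{k+1})_{k<N}$ be its vector of gaps, and let $U(\z)=\sum_{k<N}e^{z_{k+1}-z_k}$. When $\lambda_1>\dots>\lambda_N$, the $\mathfrak{gl}_N$ Whittaker function has the representation \cite{BO}
\begin{equation}\label{eq:FK}
\psi_\lambda(\z)=\prod_{i<j}\Gamma(\lambda_i-\lambda_j)\;e^{\lambda\cdot\z}\;\mathsf E\exp\bigg(-\int_0^\infty U(\z+B_s+\lambda s)\,\rd s\bigg),
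\end{equation}
where $B$ is a standard Brownian motion in $\R^N$. If also $\lambda_N>0$, the Bump--Stade identity \cite{St}, \cite{OSZ} states that
\[
\int_{\R^N}\exp(-e^{z_1})\,\psi_\lambda(\z)^2\,\rd\z=\prod_{i,j=1}^N\Gamma(\lambda_i+\lambda_j).
\]

Let $V=\{\y\in\R^N:\sum_iy_i=0\}$, and let $\lambda\in V$ be strictly decreasing with $2\max_i|\lambda_i|<\theta/N$. For $\y\in V$ we have $\psi_{\lambda+c\1}(\y+m\1)=e^{cNm}\psi_\lambda(\y)$. Taking $c=\theta/2N$ and integrating out $m$ gives
\begin{equation}\label{eq:stade1}
\int_Ve^{-\theta y_1}\psi_\lambda(\y)^2\,\rd\y=\frac{1}{\sqrt N\,\Gamma(\theta)}\prod_{i,j=1}^N\Gamma\Big(\frac\theta N+\lambda_i+\lambda_j\Big).
\end{equation}
The map $\y\mapsto\y^*=(-y_N,\dots,-y_1)$ preserves $U$, so $\psi_\lambda(\y)=\psi_{\lambda^*}(\y^*)$ by \eqref{eq:FK}. Hence
\begin{equation}\label{eq:stade2}
\int_Ve^{\theta y_N}\psi_\lambda(\y)^2\,\rd\y=\frac{1}{\sqrt N\,\Gamma(\theta)}\prod_{i,j=1}^N\Gamma\Big(\frac\theta N-\lambda_i-\lambda_j\Big).
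\end{equation}

\subsection{Tails of the First Layer}

Let $\cL_t(b)=\E\exp(-e^{H_1(0)+b})$ and fix $t_0>0$. We use the following weakened form of \cite[Theorem 2.1]{CCR}, where the parameters are $T=t/2$ and $s=b/T^{1/3}$. Uniformly in $t\geq t_0$ and $b\geq t^{1/3}$,
\begin{equation}\label{eq:CCR}
\log\cL_t(b)=-I_t(b)+O\big((b/t^{1/3})^{1/2}\big).
\end{equation}
For the upper tail, by \cite{CG2} and \cite[Section 2]{CGH} there are $c,C$ depending on $t_0$ such that
\begin{equation}\label{eq:upper}
\PP[H_1(0)\geq b]\leq\exp\big(-cb^{3/2}/\sqrt t\big),\qquad t\geq t_0,\ b\geq Ct^{1/3}.
\end{equation}

We have $\Phi(0)=\Phi'(0)=0$, and $\Phi''(z)=\sqrt{1+z}-1$ is increasing and concave. So $I_t$ is convex on $[0,\infty)$, and for $a\geq1$ and $b>0$,
\begin{equation}\label{eq:Iprops}
\begin{gathered}
a^2I_t(b)\leq I_t(ab)\leq a^3I_t(b),\qquad2I_t(b)\leq bI_t'(b)\leq3I_t(b),\\
I_t(b)\asymp\min\big(b^3/t,\;b^{5/2}/\sqrt t\big).
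\end{gathered}
\end{equation}
Uniformly for $t$ in a compact subset of $(0,\infty)$, as $b\to\infty$,
\begin{equation}\label{eq:Iexp}
I_t(b)=\kappa_tb^{5/2}-\frac{b^2}{2\pi^2}+O(b^{3/2}),\qquad I_t'(b)=\tfrac52\kappa_tb^{3/2}+O(b).
\end{equation}

\section{Estimates on the Gaps}\label{sec:gaps}

\subsection{An Upper Bound}

Fix $N\geq2$ and $\theta,L>0$. Let $\mb a,\mb b\in V$, and let $w\geq0$ be continuous on $[-L,L]$. Denote by $\mu_w^{\mb a,\mb b}$ the law of a standard Brownian bridge $Y$ in $V$, running from $\mb a$ to $\mb b$ over $[-L,L]$, reweighted by
\[
\exp\bigg(-\theta Y_1(0)-\int_{-L}^L\big(U(Y)+we^{-Y_N}\big)\bigg).
\]
Inequalities between vectors are understood coordinatewise.

\begin{lemma}\label{lem:mono}
Suppose that $\alpha(\mb a)\leq\alpha(\mb a')$ and $\alpha(\mb b)\leq\alpha(\mb b')$. Then for every bounded, continuous and non-decreasing $F:\R^{N-1}\to\R$,
\[
\mu_w^{\mb a,\mb b}\big[F(\alpha(Y(0)))\big]\leq\mu_0^{\mb a',\mb b'}\big[F(\alpha(Y(0)))\big].
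\]
\end{lemma}

\begin{proof}
Replace the integral in the weight by its Riemann sum over the points $j\eta$, where $|j|<m$ and $\eta=L/m$. By dominated convergence it suffices to treat the resulting measures. Under the first of them, the values $Y^j=Y(j\eta)$ have density proportional to $e^{-\mathcal E}$ on $V^{2m-1}$, where
\[
\mathcal E=\frac1{2\eta}\sum_{j=-m}^{m-1}|Y^{j+1}-Y^j|^2+\theta Y_1^0+\eta\sum_{|j|<m}\big(U(Y^j)+w(j\eta)e^{-Y_N^j}\big).
\]
This function is smooth and uniformly convex. So the diffusion $\rd Y=-\nabla\mathcal E\,\rd\tau+\sqrt2\,\rd B$ on $V^{2m-1}$ does not explode, and its law converges to this density.

The vector representing the functional $\y\mapsto y_k-y_{k+1}$ lies in $V$. The projection onto $V$ in the gradient therefore has no effect on the gaps $u_k^j=Y^j_k-Y^j_{k+1}$. Their drift is
\[
\frac{u_k^{j+1}-2u_k^j+u_k^{j-1}}\eta+\eta\big(2e^{-u_k^j}-e^{-u_{k-1}^j}-e^{-u_{k+1}^j}\big)-\theta1_{\{k=1,j=0\}}-\eta\,w(j\eta)e^{-Y_N^j}1_{\{k=N-1\}},
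\]
where terms with lower index $0$ or $N$ in $u$ are omitted. The last term is non-positive. The rest is non-decreasing in every gap other than $u_k^j$, including the boundary gaps.

Run the diffusions for the two measures from the same point and with the same $B$. Let $v$ be the gaps of the second minus the gaps of the first. Then $v(0)=0$ and $\dot v=G(\tau)v+f(\tau)$, where $G$ and $f$ are continuous, $f\geq0$, and the matrix $G$ has non-negative off-diagonal entries. Hence $v\geq0$ for all $\tau$. Letting $\tau\to\infty$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:dom}
Let $t,\theta>0$, and let $\Q$ be the probability measure with density proportional to $e^{-\theta H_1(0)}$ with respect to $\PP$. Let $\lambda$ be as in \eqref{eq:stade1}, and let $\nu$ be the probability measure on $V$ with density proportional to $e^{-\theta y_1}\psi_\lambda(\y)^2$. Then for every continuous and non-decreasing $F\geq0$,
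\[
\E_\Q F\big(g_1(0),\dots,g_{N-1}(0)\big)\leq\int_VF(\alpha(\y))\,\nu(\rd\y).
\]
\end{proposition}

\begin{proof}
The measure $\Q$ exists by Lemma \ref{lem:gauss}. By monotone convergence we may assume that $F$ is bounded.

Put $\bar H=S_N/N$ and $Y=(H_1,\dots,H_N)-\bar H\1$. For independent Brownian bridges, the mean and the projection onto $V$ are independent. Condition on $Y(\pm L)$ and on the curves $\bar H$ and $H_{N+1}$. By \eqref{eq:gibbs}, the conditional $\Q$-law of $Y$ on $[-L,L]$ is $\mu_w^{Y(-L),Y(L)}$, with $w=e^{H_{N+1}-\bar H}$.

Next we construct a comparison process $X:\R\to V$. Give $X(0)$ Lebesgue measure. Let $(X(s))_{s\geq0}$ and $(X(-s))_{s\geq0}$ be independent Brownian motions in $V$ with drift $\lambda$, both started at $X(0)$. Reweight this $\sigma$-finite measure by
\[
\exp\bigg(-\theta X_1(0)+2\lambda\cdot X(0)-\int_\R U(X(s))\,\rd s\bigg).
\]
By \eqref{eq:FK} and \eqref{eq:stade1} the total mass is finite, and after normalisation $X(0)$ has law $\nu$. On $[-L,L]$, the drifts contribute a Girsanov density proportional to $e^{\lambda\cdot(X(L)+X(-L)-2X(0))}$, which cancels the factor $e^{2\lambda\cdot X(0)}$. Thus, given $X(\pm L)$, the law of $X$ on $[-L,L]$ is $\mu_0^{X(-L),X(L)}$.

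Since $\lambda$ is strictly decreasing, every gap of $X(\pm L)$ tends to $+\infty$ almost surely as $L\to\infty$. On the other hand, the $\PP$-law of $\alpha(Y(L))$ does not depend on $L\in\R$. As $\Q\ll\PP$, these vectors are tight under $\Q$. Take $X$ independent of $H$. Then $\alpha(Y(\pm L))\leq\alpha(X(\pm L))$ with probability tending to one. Apply Lemma \ref{lem:mono} on this event and let $L\to\infty$.
\end{proof}

\subsection{Lower Bounds}

The first lower bound holds under a tilted measure. We write $\Ent(\Q)=\E_\Q\log(\rd\Q/\rd\PP)$.

\begin{proposition}\label{prop:tilt}
Let $f\geq0$ satisfy $0<\E f(H_1(0))<\infty$, and let $\Q$ have density proportional to $f(H_1(0))$. Suppose that $\Theta\geq\max(1,t^{-1/2})$ and
\[
\E f(H_1(0)-1)\leq e^\Theta\,\E f(H_1(0)),\qquad\Ent(\Q)\leq\Theta^3t .
\]
Then $\E_\Q\big[(-g_k(0)-2\log\Theta)_+\big]\leq C$ for every $k\geq1$, where $C$ depends only on $k$.
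\end{proposition}

\begin{proof}
Let $D_k(y)=S_k(y)-S_k(0)$ and $\ell=2\Theta t$, so that $\ell\geq2/\Theta$. By \eqref{eq:wu}, the variable $\xi=\ell^{-1/2}(D_k(\pm\ell)+k\ell^2/2t)$ satisfies $\E e^{c\xi^2}\leq2$. The entropy inequality gives $c\,\E_\Q\xi^2\leq\log2+\Ent(\Q)\leq2\Theta^3t$. Therefore
\begin{equation}\label{eq:far}
\E_\Q|D_k(\pm\ell)|\leq C\Theta\ell .
\end{equation}
The same argument shows that every $D_k(y)$ is $\Q$-integrable.

Let $0<y\leq1/\Theta$. Let $\phi$ be the tent function on $[0,\ell]$ with slope $1-y/\ell$ on $(0,y)$ and slope $-y/\ell$ on $(y,\ell)$. Then $\phi\geq0$, $\phi(0)=0$ and $\int(\phi')^2\leq1$, so Lemma \ref{lem:CM} gives
\[
\E_\Q\exp\Big(-D_k(y)+\frac y\ell D_k(\ell)\Big)\leq e^{k/2}.
\]
Use $(-z)_+\leq e^{-z}$ and \eqref{eq:far}, and repeat the argument on $[-\ell,0]$. We obtain
\begin{equation}\label{eq:neg}
\E_\Q\big[(-D_k(\pm y))_+\big]\leq C .
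\end{equation}

Now take $\phi(z)=(1-|z|/y)_+$. By Lemma \ref{lem:CM}, $\E_\Q e^{\Lambda_k(\phi)}\leq e^\Theta$. Jensen's inequality turns this into
\begin{equation}\label{eq:tent}
\frac1y\,\E_\Q\big[D_k(y)+D_k(-y)\big]-\frac ky+\E_\Q\int(1-e^{-\phi})e^{-g_k}\leq\Theta .
\end{equation}
Dropping the integral and using \eqref{eq:neg}, we get $\E_\Q|D_k(\pm y)|\leq C$. This holds for every $k$, and $g_k=2S_k-S_{k-1}-S_{k+1}$. Hence $\E_\Q|g_k(y)-g_k(0)|\leq C$ for $0<y\leq1/\Theta$.

Finally, \eqref{eq:tent} with $y=1/\Theta$ gives $\int_0^{1/(2\Theta)}\E_\Q e^{-g_k(z)}\,\rd z\leq C\Theta$. So there is a point $z\in(0,1/\Theta)$ with $\E_\Q e^{-g_k(z)}\leq C\Theta^2$. The result follows from
\[
(-g_k(0)-2\log\Theta)_+\leq\Theta^{-2}e^{-g_k(z)}+|g_k(z)-g_k(0)| .\qedhere
\]
\end{proof}

The second lower bound holds under $\PP$ and is explicit in $k$.

\begin{lemma}\label{lem:order}
There are $c,C$ depending only on $t_0$ such that, for all $t\geq t_0$, $k\geq1$ and $u\geq1$,
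\[
\PP\big[e^{-g_k(0)}\geq Cku^2\big]\leq Cke^{-cu}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:wu}, outside an event of probability at most $Cke^{-cu}$, each $\hat h_i(t,0,\cdot)$ with $i\leq k+1$ oscillates by at most $1$ on $[-1/u,1/u]$. In that case, for $\phi(z)=(1-u|z|)_+$,
\[
\Lambda_k(\phi)\geq-3ku-\frac k{tu}+\frac{2}{e^3u}\,e^{-g_k(0)} .
\]
The right-hand side is at least $u$ if $e^{-g_k(0)}\geq Cku^2$ and $C$ is large. Since $\E e^{\Lambda_k(\phi)}=1$, we have $\PP[\Lambda_k(\phi)\geq u]\leq e^{-u}$.
\end{proof}

\section{Moment Estimates}\label{sec:moments}

By Stirling's formula, for fixed $n$ and uniformly in $\theta\geq1$,
\begin{equation}\label{eq:stirling}
\log A_n(\theta)=-n(n-1)\,\theta\log\theta+O(\theta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
The heat kernel factors cancel, so we may take $x=y=0$. Let $\Q$ have density proportional to $e^{-n\theta H_1(0)}$. By \eqref{eq:Sn},
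\begin{equation}\label{eq:ratio}
\gamma_{n,t}^{-\theta}\,\frac{\E Z_n^{-\theta}}{\E Z_1^{-n\theta}}=\frac{\E e^{-\theta S_n(0)}}{\E e^{-n\theta H_1(0)}}=\E_\Q\exp\bigg(\theta\sum_{k=1}^{n-1}(n-k)g_k(0)\bigg).
\end{equation}

(a) The last integrand is a non-decreasing function of the gaps. Apply Proposition \ref{prop:dom} with $N=n+1$, with $n\theta$ in place of $\theta$, and with $\lambda$ small. On $V$ we have
\[
\sum_{k=1}^{n-1}(n-k)(y_k-y_{k+1})=ny_1+y_N .
\]
By \eqref{eq:stade1} and \eqref{eq:stade2}, the expression \eqref{eq:ratio} is therefore at most
\[
\frac{\int_Ve^{\theta y_N}\psi_\lambda(\y)^2\,\rd\y}{\int_Ve^{-n\theta y_1}\psi_\lambda(\y)^2\,\rd\y}=\frac{\Gamma(n\theta)}{\Gamma(\theta)}\prod_{i,j=1}^N\frac{\Gamma(\theta/N-\lambda_i-\lambda_j)}{\Gamma(n\theta/N+\lambda_i+\lambda_j)} .
\]
This tends to $A_n(\theta)$ as $\lambda\to0$.

(b) Suppose first that $\theta^2t\leq1$. By Lemma \ref{lem:gauss} and \eqref{eq:second}, both $\|1/\hat Z_n\|_\theta$ and $\|1/\hat Z_1^n\|_\theta$ lie in $[1,C]$, which proves the claim.

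Suppose now that $\theta^2t>1$. The upper bound follows from (a) and \eqref{eq:stirling}. For the lower bound, Jensen's inequality, Lemma \ref{lem:gauss} and \eqref{eq:second} give
\[
\Ent(\Q)\leq\log\E\big[(\rd\Q/\rd\PP)^2\big]\leq\log\E\hat Z_1^{-2n\theta}\leq C\theta^2(t+\sqrt t)\leq2C\theta^3t .
\]
So Proposition \ref{prop:tilt} applies with $f(h)=e^{-n\theta h}$ and $\Theta=C'\theta$. It gives $\E_\Q g_k(0)\geq-2\log\theta-C$ for $k<n$. By Jensen's inequality, \eqref{eq:ratio} is at least $\exp(-n(n-1)\theta\log\theta-C\theta)$, as required.
\end{proof}

We record the Chernoff bound which results from part (a).

\begin{lemma}\label{lem:chernoff}
There are $s_0,C$ depending only on $t_0$ with the following property. Let $t\geq t_0$, $s=r/t^{1/3}\geq s_0$ and $\theta=I_t'(r)$. Then for all $N\geq1$ and $\rho\in\R$,
\[
\PP\big[S_N(0)/N\leq-r+\rho\big]\leq\frac{A_N(\theta/N)}{\Gamma(1+\theta)}\exp\big(-I_t(r)+\theta\rho+C\sqrt s\big).
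\]
For $N\geq2$ the first factor on the right is at most $(2N)^{(N+1)^2}$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:moments}(a) and \eqref{eq:Sn} give $\E e^{-\theta S_N(0)/N}\leq A_N(\theta/N)\,\E e^{-\theta H_1(0)}$. By Fubini's theorem,
\[
\Gamma(1+\theta)\,\E e^{-\theta H_1(0)}=\int_\R\theta e^{\theta b}\cL_t(b)\,\rd b .
\]
We split the integral into three parts and use \eqref{eq:CCR} and \eqref{eq:Iprops}.
\begin{itemize}
\item The range $b\leq r/3$ contributes at most $e^{\theta r/3}\leq e^{\theta r-I_t(r)}$.
\item By convexity of $I_t$, the range $r/3\leq b\leq12r$ contributes at most $12\theta r\,e^{\theta r-I_t(r)+C\sqrt s}$. Here $\theta r\leq Cs^3$.
\item For $b\geq12r$ and $s_0$ large, $\cL_t(b)\leq e^{-I_t(b)/2}\leq e^{-2\theta b}$. This range contributes at most $1$.
\end{itemize}
So the integral is at most $e^{\theta r-I_t(r)+C\sqrt s}$, and Markov's inequality gives the first claim.

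For $1\leq u\leq v$ we have $\Gamma(v)\geq1/2$ and $\Gamma(u)\leq\max(1,\Gamma(v))\leq2\Gamma(v)$. Hence, for $N\geq2$ and $a>0$,
\[
\frac{\Gamma(\theta)}{\Gamma(\theta/N)}=\frac{\Gamma(1+\theta)}{N\,\Gamma(1+\theta/N)}\leq\Gamma(1+\theta),\qquad\frac{\Gamma(a)}{\Gamma(Na)}=\frac{N\,\Gamma(1+a)}{\Gamma(1+Na)}\leq2N .
\]
These two bounds give the second claim.
\end{proof}

\section{Continuity}\label{sec:cty}

Fix a box $\mathcal B=[t_0,T]\times[-L-1,L+1]^2$ with $t_0>0$, and put
\[
\omega_n(\varepsilon)=\sup\big\{|\log Z_n(u)-\log Z_n(v)|:u,v\in\mathcal B,\ d(u,v)\leq\varepsilon\big\}.
\]

\begin{proposition}\label{prop:cty}
There is a constant $C=C(n,\mathcal B)$ such that $\PP[\omega_n(\varepsilon)>C\varepsilon\sqrt q]\leq e^{-q}$ whenever $\max(16,\log(1/\varepsilon))\leq q\leq(3\varepsilon)^{-2}$.
\end{proposition}

\begin{proof}
We first show that, for $u,v\in\mathcal B$ and $q\geq1$ with $q\,d(u,v)^2\leq1$,
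\begin{equation}\label{eq:incr}
\|\log Z_n(u)-\log Z_n(v)\|_q\leq C\sqrt q\,d(u,v).
\end{equation}
Since $\log p_t(x-y)$ is Lipschitz on $\mathcal B$, we may replace $Z_n$ by $\hat Z_n$. Increments in $x$ and in $y$ are covered by \eqref{eq:wu}. It remains to treat a time increment $\delta>0$ with $q\sqrt\delta\leq1$.

Dividing \eqref{eq:flow} by its expectation gives
\[
\hat Z_n(t+\delta,x,y)=\mathsf E\big[\hat M_n(t,x\1,\z)\hat M_n'(\delta,\z,y\1)\big],\qquad\z=m\1+\sqrt{\frac{t\delta}{t+\delta}}\;\xi .
\]
Here $m=(\delta x+ty)/(t+\delta)$, and $\xi\in\R^n$ has density proportional to $\Delta(\xi)^2e^{-|\xi|^2/2}$. Let $J_a=[m-a\sqrt\delta,m+a\sqrt\delta]$ and
\[
\zeta=\sup_{a\geq1}\frac1a\sum_{k=1}^n\Big(\osc_{J_a}\hat h_k(t,x,\cdot)+\osc_{J_a}\hat h_k'(\delta,\cdot,y)\Big),
\]
where the prime again refers to the shifted noise. Summing \eqref{eq:wu} over dyadic values of $a$ shows that $\|\zeta\|_{2q}\leq C\sqrt q\,\delta^{1/4}$. All the $z_i$ lie in $J_{1+|\xi|}$, so \eqref{eq:GT} yields
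\begin{equation}\label{eq:time}
\bigg|\log\frac{\hat Z_n(t+\delta,x,y)}{\hat Z_n(t,x,m)\,\hat Z_n'(\delta,m,y)}\bigg|\leq\log\mathsf Ee^{2n\zeta(1+|\xi|)}\leq C(\zeta+\zeta^2).
\end{equation}
The right-hand side has $L^q$ norm at most $C\sqrt q\,\delta^{1/4}$.

Write $Y=\hat Z_n'(\delta,m,y)$. The series $\sum_k\sqrt{a_{n,k}}\,z^k$ is entire, so Gaussian hypercontractivity gives
\[
\|Y-1\|_{2q}\leq\sum_{k\geq1}\sqrt{a_{n,k}}\,(2q\sqrt\delta)^{k/2}\leq C\sqrt q\,\delta^{1/4}.
\]
Also $\|1/Y\|_{2q}\leq C$, by Lemma \ref{lem:gauss} and \eqref{eq:second}. As $|\log Y|\leq|Y-1|(1+1/Y)$, we get $\|\log Y\|_q\leq C\sqrt q\,\delta^{1/4}$. Finally $|m-y|\leq C\delta$, so \eqref{eq:wu} allows us to replace $\hat Z_n(t,x,m)$ by $\hat Z_n(t,x,y)$. Together with \eqref{eq:time}, this proves \eqref{eq:incr}.

Now chain along the grids in $\mathcal B$ with spacings $(16^{-j},4^{-j},4^{-j})$, starting from the least $j_0$ with $2^{-j_0}\leq\varepsilon$. At level $j$ there are at most $C2^{8j}$ links, each of $d$-length at most $\min(3\varepsilon,C2^{-j})$. By \eqref{eq:incr},
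\[
\|\omega_n(\varepsilon)\|_q\leq C\sqrt q\sum_{j\geq j_0}2^{-j(1-8/q)}\leq C\sqrt q\,\varepsilon^{1-8/q}\leq Ce^8\sqrt q\,\varepsilon .
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Choose $\mathcal B\supset K$. Apply Proposition \ref{prop:cty} with $\varepsilon=e^{-j}$ and $q=j$, and use the Borel--Cantelli lemma and the monotonicity of $\omega_n$.
\end{proof}

The order of this modulus cannot be improved when $K$ has non-empty interior. Indeed, by the Gibbs property $S_n$ is locally absolutely continuous with respect to a multiple of a Brownian bridge, so L\'evy's modulus of continuity applies to it.

\section{Strict Positivity}\label{sec:pos}

Given $K$, choose a box $\mathcal B\supset K$ as above, with the same largest time $T$. Let $\mathcal A_r$ be the event that $\omega_k(r^{-2})\leq1$ for all $k\leq n$. By Proposition \ref{prop:cty} with $q=r^3$, for large $r$,
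\begin{equation}\label{eq:Ar}
\PP[\mathcal A_r^c]\leq ne^{-r^3}.
\end{equation}
Choose also a set $K_r\subset K$ of $O(r^{16})$ points such that every point of $K$ is within $d$-distance $r^{-2}$ of $K_r$.

\subsection{The Partition Functions}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Put
\[
\mathcal J_t(r)=\kappa_tr^{5/2}-\frac{r^2}{2\pi^2}+\frac{15}4\,n\kappa_t\,r^{3/2}\log r .
\]
The expansion to be proved is $-\mathcal J_T(r)+O(r^{3/2})$. We first show that, uniformly in $t\in[t_0,T]$,
\begin{equation}\label{eq:point}
\log\PP[S_n(0)\leq-nr]=-\mathcal J_t(r)+O(r^{3/2}).
\end{equation}

For the upper bound, apply Lemma \ref{lem:chernoff} with $N=n$ and $\rho=0$. By \eqref{eq:stirling}, the left-hand side of \eqref{eq:point} is at most $-I_t(r)-n\theta\log\theta+O(r^{3/2})$, where $\theta=I_t'(r)$. By \eqref{eq:Iexp} this equals $-\mathcal J_t(r)+O(r^{3/2})$.

For the lower bound, let $b$ be large, let $f(h)=\exp(-e^{h+b})$, and let $\Q$ have density $f(H_1(0))/\cL_t(b)$. Since $f\leq1$, \eqref{eq:CCR} gives
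\[
\Ent(\Q)\leq-\log\cL_t(b)\leq Cb^{5/2},\qquad\log\frac{\cL_t(b-1)}{\cL_t(b)}\leq Cb^{3/2}.
\]
So Proposition \ref{prop:tilt} applies with $\Theta=Cb^{3/2}$. In addition,
\[
\E_\Q\exp\big((1-e^{-1})e^{H_1(0)+b}\big)=\frac{\cL_t(b-1)}{\cL_t(b)}\leq e^\Theta,
\]
and so $\E_\Q e^{H_1(0)+b}\leq2\Theta$ by Jensen's inequality. By Markov's inequality, with $\Q$-probability at least $1/2$ we have both
\[
H_1(0)\leq-b+\log\Theta+C\qquad\text{and}\qquad g_k(0)\geq-2\log\Theta-C\ \text{ for all }k<n .
\]
By \eqref{eq:Sn}, these inequalities imply $S_n(0)/n\leq-b+n\log\Theta+C$. Every event $E$ satisfies $\PP[E]\geq\cL_t(b)\,\Q[E]$. Taking $b=r+\frac{3n}2\log r+C'$ with $C'$ large, we conclude that
\[
\log\PP[S_n(0)\leq-nr]\geq\log\cL_t(b)-\log2=-\mathcal J_t(r)+O(r^{3/2}).
\]
This proves \eqref{eq:point}.

For $(t,x,y)\in\mathcal B$, the law of $\log Z_n(t,x,y)$ is that of $S_n(0)$ shifted by a bounded constant. A bounded shift of $r$ changes $\mathcal J_t(r)$ by $O(r^{3/2})$. The lower bound in the theorem follows by considering one point of $K$ at time $T$. For the upper bound, note that $\min_{K_r}Z_n\leq e\min_KZ_n$ on $\mathcal A_r$, and that $\mathcal J_t(r)\geq\mathcal J_T(r)$ for $t\leq T$. A union bound over $K_r$ and \eqref{eq:Ar} finish the proof.
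\end{proof}

\subsection{The Layers}

A low value of $H_n(0)$ holds down all the curves of higher index. It therefore forces the average of the first $N$ curves to be almost as low, provided that $N$ is large enough to outweigh the first $n-1$.

\begin{proof}[Proof of Theorem \ref{thm:layers}(a) and (b)]
All limits are as $s=r/t^{1/3}\to\infty$ with $t\geq t_0$, so that $r\to\infty$ too. Let $I=I_t(r)$ and $m=\min(s,r^{2/3})$. Considering $r\leq t$ and $r>t$ separately in \eqref{eq:Iprops}, we find
\[
cm^3\leq I\leq Cr^3,\qquad(I^2t)^{1/3}\leq Cmr,\qquad\sqrt s=o(I).
\]
Set $N=\lceil m^{5/4}\rceil$ and $D=10\log r$. Then $N\to\infty$ and $N\leq2r^{5/6}$. Let $\mathcal G$ be the event that
\[
H_1(0)\leq C_1mr\qquad\text{and}\qquad g_k(0)\geq-D\ \text{ for all }k<N .
\]
If $C_1$ is large, then \eqref{eq:upper} and Lemma \ref{lem:order} with $u=r^4$ show that eventually $\PP[\mathcal G^c]\leq e^{-2I}$.

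On $\mathcal G$ we have $H_j(0)\leq H_i(0)+(j-i)D$ for $i\leq j\leq N$. Use this with $i=1$ when $j<n$, and with $i=n$ when $j\geq n$. On $\mathcal G\cap\{H_n(0)\leq-r\}$ it gives
\[
S_N(0)/N\leq-r+\rho,\qquad\rho=\frac{n(C_1m+1)r}N+ND=o(r).
\]
We have $I_t'(r)\rho=o(I)$ and $(N+1)^2\log(2N)=o(m^3)=o(I)$. So Lemma \ref{lem:chernoff} yields
\begin{equation}\label{eq:layerup}
\PP[H_n(0)\leq-r]\leq e^{-(1-o(1))I}.
\end{equation}

Conversely, the definition of $\cL_t$, together with \eqref{eq:CCR} and \eqref{eq:Iprops}, gives
\[
\PP[H_1(0)\leq-r-nD]\geq\cL_t\big(r+(n+1)D\big)-\exp(-e^D)=e^{-(1+o(1))I}.
\]
Intersecting with $\mathcal G$, we obtain
\begin{equation}\label{eq:layerlow}
\PP\Big[\max_{k\leq n}H_k(0)\leq-r\Big]\geq e^{-(1+o(1))I}.
\end{equation}

Both $H_n(0)$ and $S_n(0)/n$ lie between the minimum and the maximum of $H_1(0),\dots,H_n(0)$. Since \eqref{eq:layerup} holds for each fixed index, \eqref{eq:layerup} and \eqref{eq:layerlow} determine their lower tails. These two variables differ from the two choices of $X+t/24$ by constants of size $O(1+|\log t|)=o(r)$. By \eqref{eq:Iprops}, this proves (a).

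By (a), $\log\PP[h_n(t,x,y)\leq-r]\sim-\kappa_tr^{5/2}$ uniformly on $\mathcal B$. On $\mathcal A_r$ we have $\min_{K_r}h_n\leq\min_Kh_n+2$. Part (b) now follows as in the proof of Theorem \ref{thm:main}(a).
\end{proof}

\subsection{Distinct End Points}

The remaining step is a pathwise lower bound for $M_n$ in terms of the layers. We suppress $t$ from the notation and put $M_0=1$.

\begin{lemma}\label{lem:Mn}
Let $r$ be large and let $\delta=r^{-4}$. On $\mathcal A_r$, for all $t\in[t_0,T]$ and all $\x,\y\in[-L,L]^n$ with non-increasing coordinates,
\[
M_n(\x,\y)\geq c\,\delta^{n(n-1)}\exp\sum_{k=1}^nh_k(x_k,y_k),
\]
where $c=c(n,\mathcal B)>0$.
\end{lemma}

\begin{proof}
Fix $\mb u,\mb v\in\R^{j-1}$ and let $F(a,b)=M_j((\mb u,a),(\mb v,b))$. The Desnanot--Jacobi identity, applied to \eqref{eq:Mn} as in \cite[Section 3]{LW2}, reads
\begin{multline}\label{eq:jacobi}
F(a,b)F(x,y)-F(a,y)F(x,b)\\
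=(a-x)(b-y)\,M_{j-1}(\mb u,\mb v)\,M_{j+1}\big((\mb u,a,x),(\mb v,b,y)\big).
\end{multline}
By continuity it holds for all arguments. The right-hand side is non-negative when $a\geq x$ and $b\geq y$. Taking logarithms and telescoping over pairs of coordinates, we deduce that
\begin{equation}\label{eq:quad}
M_j(\mb a,\mb b)M_j(\mb a',\mb b')\geq M_j(\mb a,\mb b')M_j(\mb a',\mb b)\qquad\text{if }\mb a\geq\mb a',\ \mb b\geq\mb b' .
\end{equation}

We first treat clustered end points. Let $j\leq n$ and $x,y\in[-L,L]$, and let $\mb a\in[x,x+\delta]^j$ and $\mb b\in[y,y+\delta]^j$. Two applications of \eqref{eq:quad} give
\[
\frac{M_j(\mb a,y\1)\,M_j(x\1,\mb b)}{M_j(x\1,y\1)}\leq M_j(\mb a,\mb b)\leq\frac{M_j(\mb a,(y+\delta)\1)\,M_j(x\1,\mb b)}{M_j(x\1,(y+\delta)\1)} .
\]
Each factor on the left and on the right is controlled by \eqref{eq:GT}. Thus, on $\mathcal A_r$,
\begin{equation}\label{eq:cluster}
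|\log M_j(\mb a,\mb b)-\log Z_j(x,y)|\leq C .
\end{equation}

Next let $1\leq j<n$. For $\mb a\in[x,L]^j$ and $\mb b\in[y,L]^j$, put
\[
\Pi(\mb a,\mb b)=\frac{M_{j+1}((\mb a,x),(\mb b,y))}{M_j(\mb a,\mb b)} .
\]
With $\mb a=(\mb u,a)$ and $\mb b=(\mb v,b)$, the identity \eqref{eq:jacobi} becomes
\[
(a-x)(b-y)\,M_{j-1}(\mb u,\mb v)\,\Pi(\mb a,\mb b)=F(x,y)-F(x,b)\,\frac{F(a,y)}{F(a,b)} .
\]
By \eqref{eq:quad}, the last ratio is non-increasing in $a$. So $(a-x)\Pi$ is non-decreasing in $a$ when $b>y$, and by continuity also when $b=y$. By symmetry, the corresponding statement holds for every coordinate of $\mb a$ and of $\mb b$.

It follows that replacing $a_i$ by $\min(a_i,x+\delta)$, or $b_i$ by $\min(b_i,y+\delta)$, multiplies $\Pi$ by at most $2L/\delta$. After $2j$ such replacements \eqref{eq:cluster} applies, and hence
\[
\Pi(\mb a,\mb b)\geq c\,\delta^{2j}e^{h_{j+1}(x,y)} .
\]
Take $\mb a=(x_1,\dots,x_j)$, $\mb b=(y_1,\dots,y_j)$ and $(x,y)=(x_{j+1},y_{j+1})$. Multiplying over $j$, and using $M_1=e^{h_1}$, gives the lemma.
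\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layers}(c)]
Since $M_n(T,\mb 0,\mb 0)=c_{n,T}Z_n(T,0,0)$, the lower bound on the probability follows from Theorem \ref{thm:main}(a). For the upper bound, suppose that $\mathcal A_r$ occurs and that the minimum of $M_n$ is at most $e^{-nr}$. By Lemma \ref{lem:Mn}, $\min_{\mathcal B}h_k\leq-r+C\log r$ for some $k\leq n$. The result follows from part (b) and \eqref{eq:Ar}.
\end{proof}

\end{document}
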